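\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\def\A{\mathcal{A}}\def\B{\mathcal{B}}\def\C{\mathcal{C}}\def\D{\mathcal{D}}
\def\E{\mathcal{E}}\def\M{\mathcal{M}}\def\O{\mathcal{O}}\def\P{\mathcal{P}}
\def\Q{\mathcal{Q}}\def\S{\mathcal{S}}\def\T{\mathcal{T}}\def\U{\mathcal{U}}
\def\XX{\mathbb{X}}\def\LL{\mathbb{L}}\def\eps{\varepsilon}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\pvd}{\mathsf{pvd}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\Mor}{\mathsf{Mor}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
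\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}

\theoremstyle{plain}
\newtheorem{IntroThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}

\title[Morita--Tachikawa correspondence and cluster categories]{Morita--Tachikawa correspondence for connective dg categories and enhancements of cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80, Secondary 16E45, 14F08, 18G35}
\keywords{Cluster Morita theorem, differential graded categories, depth, uniqueness of enhancements}

\begin{document}

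\begin{abstract}
Tomonaga's cluster Morita theorem rebuilds a pretriangulated dg category from the connective truncation of a $d$-cluster tilting subcategory. We extend the cluster dg category to arbitrary connective dg categories and prove that a generating subcategory rebuilds its ambient category in this way if and only if it is dense. The result is a bijection between connective dg categories of depth at least two and pretriangulated dg categories with a dense generating subcategory. It needs no rigidity or finiteness hypothesis, and the ambient category need not be a localization.

We also prove that the cluster Morita theorem does not descend to triangulated categories. In characteristic two, the cluster category of the weighted projective line of type $(3,3,3)$ has two inequivalent dg enhancements. Over every field, the same happens for some Hom-finite $d$-cluster category for each $d\geq14$.
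\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Amiot and Guo attached to a suitable $(d+1)$-Calabi--Yau connective dg algebra $A$ the quotient $\per A/\pvd A$, in which $A$ becomes a $d$-cluster tilting object \cite{Ami09,Guo11}. Following work of Kalck and Yang on quotient descriptions \cite{KY20}, Tomonaga inverted this construction. His \emph{cluster Morita theorem} states that a $d$-cluster tilting subcategory $\M\subseteq\tau^{\leq0}\C$ of an idempotent complete pretriangulated dg category $\C$ gives a quasi-equivalence
\[
\C\simeq\C_{d,\dg}(\M):=\per_{\dg}\M/^{\mathbb L}\D^b_{\mathrm{fp},\dg}(\M),
\]
and that the connective dg categories which occur are exactly the $d$-stable ones \cite[Theorem~2]{Tom26}. He characterizes these by coherence, weak global dimension at most $d+1$, and a duality on finitely presented modules \cite[Theorem~1]{Tom26}.

The theorem has two inputs, a cluster tilting subcategory and a dg enhancement. How far can each be weakened? We find the exact condition that replaces cluster tilting, and we show that the enhancement cannot be dropped, already for $d=2$.

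\subsection*{The Morita--Tachikawa correspondence}

Let $k$ be a commutative ring. A \emph{pair} $(\C,\M)$ consists of a pretriangulated dg category $\C$ with $\T=H^0\C$ idempotent complete and a full additive subcategory $\M\subseteq\tau^{\leq0}\C$, closed under summands, with $\thick\M=\T$. We call $\M$ \emph{dense} if the truncated Yoneda functor
\[
\T\longrightarrow\D(\M),\qquad X\longmapsto\tau^{\leq0}\C(-,X)|_\M
\]
is fully faithful, and \emph{$d$-rigid} if $\T(\M,\M[i])=0$ for $0<i<d$.

For a connective dg category $\A$, write $P_X=\A(-,X)$ and set
\[
\depth\A:=\inf\{i\mid\Hom_{\D(\A)}(N,P_X[i])\neq0\text{ for some }N\in\Mod H^0\A,\ X\in\A\}.
\]
We define the \emph{cluster dg category} $\C_{\dg}(\A)$ as the idempotent completion of the pretriangulated subcategory generated by the $P_X$ in
\[
\D_{\dg}(\A)/^{\mathbb L}\D^+_{\dg}(\A).
\]
For $d$-stable $\A$ it coincides with $\C_{d,\dg}(\A)$ (Proposition~\ref{prop:quotient}).

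\begin{IntroThm}[Morita--Tachikawa correspondence]\label{thm:A}
\leavevmode
\begin{enumerate}
\item A pair $(\C,\M)$ admits a quasi-equivalence $\C\simeq\C_{\dg}(\M)$ compatible with $\M$ if and only if $\M$ is dense.
\item The assignments $\A\mapsto(\C_{\dg}(\A),\A)$ and $(\C,\M)\mapsto\M$ are inverse bijections, up to quasi-equivalence, between connective dg categories of depth at least $2$ and pairs with $\M$ dense.
\item A dense $\M$ is $d$-rigid if and only if $\depth\M\geq d+1$.
\end{enumerate}
\end{IntroThm}

This theorem relates to Tomonaga's as the theorems of Morita, Tachikawa and M\"uller on dominant dimension \cite{Mul68} relate to the Auslander correspondence. Its proof is modelled on the section functor of Artin and Zhang \cite{AZ94}.

Density can be checked in $\T$. Put $\M^+=\bigcup_{n\geq0}\M*\M[1]*\cdots*\M[n]$.

\begin{IntroThm}[Recognition of density]\label{thm:B}
Let $(\C,\M)$ be a pair.
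\begin{enumerate}
\item If every object of $\T$ is a summand of an object of $\M^+$, then $\M$ is dense.
\item Let $\T$ be Hom-finite over a field. Then $\M$ is dense if and only if for every nonzero $f\colon X\to Y$ in $\T$ there is $g\colon Z\to X$ with $Z\in\M^+$ and $fg\neq0$.
\item If $\T$ is Hom-finite and has a Serre functor, the converse of {\rm(1)} holds.
\end{enumerate}
\end{IntroThm}

A $d$-cluster tilting subcategory satisfies $\T=\M*\cdots*\M[d-1]$, so it is dense. Maximal rigid objects in $2$-Calabi--Yau categories give further examples (Corollary~\ref{cor:maxrigid}).

The closest earlier extensions are due to Hanihara. He proved that truncation is a localization for dg categories with shifts \cite[Theorem~3.1]{Han26}, and he rebuilt $\C$ as a quotient when right $\M$-resolutions have uniformly bounded length \cite[Theorems~5.16--5.17]{Han26}. Uniformly bounded below modules also appear in his work. Theorem~\ref{thm:A} needs no bound on resolutions, and does not even require approximations to exist. It also reaches cases where $\M\to\C$ is not a localization (Example~\ref{ex:nonloc}).

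\subsection*{Non-uniqueness of enhancements}

The strongest form of the cluster Morita theorem would put $d$-stable dg algebras in bijection with \emph{triangulated} pairs $(\T,M)$, where $\T$ is algebraic and Hom-finite. Two theorems point in this direction. Over a perfect field, $\T$ has a unique enhancement if $d=1$, by Muro \cite{Mur22}, and if $M$ is $d\mathbb Z$-cluster tilting, by Jasso and Muro \cite{JM22}. The general statement is false.

\begin{IntroThm}[Cluster categories with two enhancements]\label{thm:C}
Assume one of the following.
\begin{enumerate}
\item $k$ is an algebraically closed field of characteristic $2$, and $d=2$.
\item $k$ is any field, and $d\geq14$.
\end{enumerate}
Then there are locally finite $d$-stable dg algebras $A_0,A_1$ and a triangle equivalence $H^0\C_{d,\dg}(A_0)\simeq H^0\C_{d,\dg}(A_1)$ sending $A_0$ to $A_1$, such that $\C_{d,\dg}(A_0)$ and $\C_{d,\dg}(A_1)$ are not quasi-equivalent. In case {\rm(1)}, the triangulated category is the cluster category of the weighted projective line of type $(3,3,3)$.
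\end{IntroThm}

In case (1), the enhancements are the singularity categories of a split and a non-split square-zero thickening. This follows the pattern of Schlichting's example $\mathbb F_p[\eps]$, $\mathbb Z/p^2$ \cite{Sch02}. Case (2) adapts an idea of Rizzardo and Van den Bergh: one modifies a dg category by a class of too high an order to affect the triangulation \cite{RV19,RV20}; see also \cite{RSV26}. We do not decide uniqueness for $d=2$ in characteristic different from $2$, or for $3\leq d\leq13$.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes some facts on modules and morphism categories. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:MT}. Sections~\ref{sec:tubular} and~\ref{sec:large} treat the two cases of Theorem~\ref{thm:C}.

\subsection*{Conventions}
Categories and functors are $k$-linear, gradings are cohomological, and modules are right modules. Connective dg categories in Theorem~\ref{thm:A} are additive with idempotent complete $H^0$; a connective dg algebra stands for its dg category of finitely generated projectives. The subcategory $\D^+(\A)$ is the union of the coaisles $\D^{\geq n}(\A)$ of the standard $t$-structure. We enlarge the universe when forming dg quotients of module categories. Over a field, $D=\Hom_k(-,k)$, and a dg module is \emph{locally finite} if its cohomology is finite dimensional at each object and in each degree.

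\section{Preliminaries}\label{sec:prelim}

Every dg module is a filtered homotopy colimit of finite cell modules, namely of the finite cell submodules of a semifree resolution.

\begin{Lem}\label{lem:pure}
Let $k$ be a field and let $N$ be a locally finite module over a dg category $\A$. If $N'$ is a filtered homotopy colimit of modules $N_\alpha$, then $\Hom_{\D(\A)}(N',N)=\varprojlim\Hom_{\D(\A)}(N_\alpha,N)$. If $\A$ is pretriangulated, then $\Hom_{\D(\A)}(N',N)$ is the space of natural transformations $H^0N'\to H^0N$.
\end{Lem}
\begin{proof}
Since $N\cong DDN$, we have $\Hom(-,N)=DH^0(-\Lotimes_\A DN)$, which gives the first claim. For the second, finite cell modules over a pretriangulated dg category are representable, and we apply the Yoneda lemma.
\end{proof}

For a pretriangulated dg category $\A$, let $\Mor\A$ be its dg category of closed degree zero morphisms \cite[Section~2.9]{Dri04}. An object $\xi$ determines a triangle
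\[
\xi_1\longrightarrow\xi_2\xrightarrow{\ g\ }\xi_3\xrightarrow{\ h\ }\xi_1[1].
\]
A morphism $u\colon\xi\to\xi'$ in $H^0\Mor\A$ determines a morphism of triangles $(u_1,u_2,u_3)$, whose entries we call its \emph{components}. It is invertible if $u_1$ and $u_2$ are. Every commutative square $(u_1,u_2)$ in $H^0\A$ comes from some $u$. If $u_1=u_2=0$, then $u_3=g'bh$ for some $b\colon\xi_1[1]\to\xi'_2$.

\begin{Def}
Let $P,P'\colon\A\to\B$ be quasi-functors between pretriangulated dg categories. A family of morphisms $v_X\colon PX\to P'X$ in $H^0\B$ is \emph{liftable} if, for every $\xi\in\Mor\A$, some morphism $P\xi\to P'\xi$ in $H^0\Mor\B$ has components $(v_{\xi_1},v_{\xi_2},v_{\xi_3})$.
\end{Def}

A liftable family is natural and commutes with the shift. It need not come from a morphism of quasi-functors, and this gap is the source of Theorem~\ref{thm:C}(1).

\section{Morita--Tachikawa correspondence for connective dg categories}\label{sec:MT}

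\subsection{Local modules and depth}

Let $\A$ be connective, and let $q\colon\D(\A)\to\Q:=\D(\A)/\D^+(\A)$ be the quotient functor. The maps $\tau^{\leq-m}N\to N$ are cofinal among the maps to $N$ with cone in $\D^+(\A)$. Hence
\begin{equation}\label{eq:colim}
\Q(qN,qY)=\varinjlim_m\Hom_{\D(\A)}(\tau^{\leq-m}N,Y).
\end{equation}
Using morphism complexes in the dg quotient, define
\[
\overline L\colon\Q\longrightarrow\D(\A),\qquad\overline LZ=\Q_{\dg}(qP_{(-)},Z),
\]
and put $L=\overline Lq$. The action of $q$ on morphism complexes gives a natural map $u_Y\colon Y\to LY$. Let $\Gamma Y$ be its cocone.

\begin{Lem}\label{lem:local}
For $Y\in\D(\A)$, the following are equivalent.
\begin{enumerate}
\item $\Hom(H^0P_X,Y[i])=0$ for all $X\in\A$ and $i\in\mathbb Z$.
\item $\Hom(N,Y)=0$ for all $N\in\D^+(\A)$.
\item $u_Y$ is an isomorphism.
\end{enumerate}
We call such a module \emph{local}. For any $Y$ with $\Gamma Y\in\D^+(\A)$, the module $LY$ is local.
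\end{Lem}
\begin{proof}
Projective resolutions over $H^0\A$ show that the localizing subcategory generated by the $H^0P_X$ contains $\Mod H^0\A$. It therefore contains each $N\in\D^+(\A)$, which is the homotopy colimit of its bounded truncations $\tau^{\leq m}N$. Thus (1) implies (2). Under (2), $q$ is bijective on morphisms into shifts of $Y$, which gives (3). Under (3), any $g\colon N\to Y$ with $N\in\D^+(\A)$ satisfies $u_Yg=L(g)u_N=0$, because $LN=0$. This gives (1).

For the last claim, the Yoneda lemma gives a bijection
\[
\Q(qP_X,qY)\longrightarrow\Hom(P_X,LY),\qquad g\longmapsto g^\flat=\overline L(g)u_{P_X}.
\]
Write $g=q(f)q(s)^{-1}$. Naturality of $u$ gives $g^\flat s=u_Yf$, so $q(g^\flat)=q(u_Y)g$. If $\Gamma Y\in\D^+(\A)$, then $q(u_Y)$ is invertible, and so $q$ is bijective on $\Hom(P_X,LY)$. The same holds for the shifts of $Y$. Hence $LY$ satisfies (3).
\end{proof}

\begin{Lem}\label{lem:depth}
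For $n\in\mathbb Z$, we have $\depth\A\geq n$ if and only if $\Gamma P_X\in\D^{\geq n}(\A)$ for all $X\in\A$.
\end{Lem}
\begin{proof}
Suppose that $\depth\A\geq n$. Each $\tau^{>-m}P_Z$ is a finite extension of modules $N[j]$ with $N\in\Mod H^0\A$ and $j\geq0$. So
\[
\Hom(P_Z,P_X[i])\longrightarrow\Hom(\tau^{\leq-m}P_Z,P_X[i])
\]
is injective for $i<n$ and surjective for $i<n-1$. By \eqref{eq:colim}, $\Gamma P_X\in\D^{\geq n}(\A)$.

Conversely, if $\Gamma P_X\in\D^{\geq n}(\A)$, then $LP_X$ is local. Hence $\Hom(N,P_X[i])=\Hom(N,\Gamma P_X[i])=0$ for $N\in\Mod H^0\A$ and $i<n$.
\end{proof}

\subsection{The correspondence}

Let $(\C,\M)$ be a pair, and let $R\colon\C\to\D_{\dg}(\M)$ be the restricted Yoneda functor. For $M\in\M$ we have $P_M=\tau^{\leq0}RM$, so $qP_M\cong qRM$. Since $\M$ generates, $qR$ induces a quasi-functor
\[
\Phi\colon\C\longrightarrow\C_{\dg}(\M)
\]
compatible with $\M$.

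\begin{Thm}\label{thm:reconstruction}
The following are equivalent.
\begin{enumerate}
\item $\M$ is dense.
\item $RY$ is local for every $Y\in\T$.
\item $\Phi$ is a quasi-equivalence.
\item There is a quasi-equivalence $\C\simeq\C_{\dg}(\M)$ compatible with $\M$.
\end{enumerate}
\end{Thm}
\begin{proof}
Assume (1). Density for morphisms out of $M$ and out of $M[-1]$ says that the first map and the composite in
\[
\T(M,Y)\longrightarrow\Hom(P_M,RY)\longrightarrow\Hom(\tau^{\leq-1}P_M,RY)
\]
are bijective for all $Y$. Then so is the second map. Hence $\Hom(H^0P_M,RY[i])=0$ for all $i$, which is (2).

Assume (2). The cone of $\tau^{\leq0}RX\to RX$ lies in $\D^+(\M)$, so
\[
\Q(qRX,qRY)\cong\Hom(RX,RY)\cong\Hom(\tau^{\leq0}RX,\tau^{\leq0}RY).
\]
The map from $\T(X,Y)$ to the middle term is bijective for $X\in\M$ by the Yoneda lemma. It is therefore bijective for all $X\in\thick\M=\T$. This proves (1) and shows that $\Phi$ is quasi-fully faithful. Since $\T$ is idempotent complete, (3) follows.

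Clearly (3) implies (4). Under (4), the map $P_M\to RM$ is identified with $u_{P_M}$. Thus
\begin{equation}\label{eq:gamma}
\Gamma P_M\cong(\tau^{>0}RM)[-1].
\end{equation}
By Lemma~\ref{lem:local}, $RM\cong LP_M$ is local. Local modules form a thick subcategory, so (2) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (1) is contained in Theorem~\ref{thm:reconstruction}. If $\M$ is dense, then \eqref{eq:gamma} and Lemma~\ref{lem:depth} give both $\depth\M\geq2$ and part (3).

Conversely, let $\depth\A\geq2$. By Lemma~\ref{lem:depth}, $P_X\to\tau^{\leq0}LP_X$ is an isomorphism. This says that $\A\to\tau^{\leq0}\C_{\dg}(\A)$ is quasi-fully faithful. Hence $(\C_{\dg}(\A),\A)$ is a pair. It satisfies condition (4) of Theorem~\ref{thm:reconstruction}, so $\A$ is dense. Together with (1), this proves (2).
\end{proof}

\begin{Prop}\label{prop:quotient}
Suppose that $\depth\A\geq2$ and that every $H^0P_X$ is perfect. Then $H^0\C_{\dg}(\A)$ is the idempotent completion of $\per\A/(\per\A\cap\D^b(\A))$, and likewise at the dg level. In particular, $\C_{\dg}(\A)\simeq\C_{d,\dg}(\A)$ if $\A$ is $d$-stable.
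\end{Prop}
\begin{proof}
Let $\S$ be the thick subcategory generated by the $H^0P_X$. The localizing subcategory $\Loc\S$ contains $\D^+(\A)$, and its right orthogonal consists of the local modules. For perfect $Y$, Lemmas~\ref{lem:local} and~\ref{lem:depth} show that $\Gamma Y\in\D^+(\A)$ and that $LY$ is local. So $\Hom(N,LY)$ computes the morphisms $N\to Y$ both in $\Q$ and in $\D(\A)/\Loc\S$.

By \cite[Theorem~2.1]{Nee92}, $\per\A\cap\Loc\S=\S$ and $\per\A/\S\to\D(\A)/\Loc\S$ is fully faithful. Hence $\S=\per\A\cap\D^b(\A)$, and $\per\A/\S\to\Q$ is fully faithful.

Now let $\A$ be $d$-stable. By \cite[Theorems~1 and~2]{Tom26}, $\per\A\cap\D^b(\A)=\D^b_{\mathrm{fp}}(\A)$, the quotient is idempotent complete, and $\A$ is $d$-cluster tilting in it. Then $\A$ is dense by Theorem~\ref{thm:B}(1), whose proof below does not use this proposition. So $\depth\A\geq2$ and the first assertion applies.
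\end{proof}

\subsection{Recognition of density and examples}

Let $I\colon\D(\M)\to\D(\C)$ be induction along the inclusion, left adjoint to restriction $R$. It sends $\per\M$ into $\T$. Let $\P$ be the class of the modules $P_M$, and put $\P^{[a,b]}=\P[a]*\cdots*\P[b]$. Since $\M$ is connective, this class contains every finite cell module with cells $P_M[i]$, $a\leq i\leq b$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $Q\in\P^{[a,b]}$, the cone of the unit $Q\to RIQ$ lies in $\D^{\geq1-b}(\M)$. So $I$ is bijective on $\Hom(Q',Q)$ whenever $Q'\in\D^{\leq-b}(\M)$. Lifting attaching maps by induction on $b$, we see that every object of $\M[a]*\cdots*\M[b]$ is isomorphic to $IQ$ with $Q\in\P^{[a,b]}$. We deduce:
\begin{itemize}
\item[$(*)$] Let $s\colon Q\to N$ be a map from a finite cell module to $N\in\D^+(\M)$. For $m\gg0$, we have $I(s)g=0$ for all $g\colon Z\to IQ$ with $Z\in\M^+[m]$.
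\end{itemize}
Indeed, $Z\cong IQ'$ with $Q'\in\D^{\leq-m}(\M)$. For $m\gg0$ the map $g$ lifts to $Q'\to Q$, and $\Hom(Q',N)=0$.

(1) By the hypothesis for $IQ[-m]$, we may take $g$ in $(*)$ to be a split epimorphism. Thus $I(s)=0$ for all $s$. As $N$ is a filtered homotopy colimit of finite cell modules, $IN$ is acyclic. By adjunction, every $RY$ is local.

(2) Assume the stated condition, and let $e\colon N\to RY$ be a map with $N\in\D^+(\M)$. For each $s\colon Q\to N$ as above, the adjoint $IQ\to Y$ of $es$ factors through $I(s)$. It vanishes by $(*)$ and the condition shifted by $m$. Lemma~\ref{lem:pure} gives $e=0$, so $RY$ is local.

Conversely, let $\M$ be dense and $f\neq0$. The induced map $\tau^{\leq0}RX\to RY$ is nonzero. By Lemma~\ref{lem:pure}, it remains nonzero after composition with some $Q\to\tau^{\leq0}RX$, where $Q\in\P^{[0,n]}$. Take for $g$ the adjoint map $IQ\to X$.

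(3) Let $\nu$ be the Serre functor and let $X$ be indecomposable. Choose a nonzero $f\in\T(X,\nu X)=D\End(X)$ vanishing on the radical, and choose $g\colon Z\to X$ as in (2). The element $fg\in D\T(X,Z)$ is the functional $h\mapsto f(gh)$. It is nonzero, so $gh$ is invertible for some $h$. Thus $X$ is a summand of $Z$. Finally, $\M^+$ is closed under finite sums.
\end{proof}

\begin{Cor}\label{cor:maxrigid}
Let $M$ be a maximal rigid object in the Hom-finite, idempotent complete, $2$-Calabi--Yau homotopy category of a pretriangulated dg category. Then $\M=\add M$ is dense in $\thick M$. Moreover, $\thick M$ is the idempotent completion of $\per\M/(\per\M\cap\D^b(\M))$.
\end{Cor}
\begin{proof}
Every rigid object lies in $\M*\M[1]$ \cite[Corollary~2.5]{ZZ11}. So $M\cong IQ$ with $Q\in\P^{[1,2]}$. By rigidity, the cone of $Q\to RM$ lies in $\D^{\geq0}(\M)$. Hence $Q\cong\tau^{\leq-1}P_M$, and $I$ inverts $\tau^{\leq-1}P_M\to P_M$. Thus $H^0P_M$ is perfect and is killed by $I$. Apply Theorem~\ref{thm:reconstruction} and Proposition~\ref{prop:quotient}.
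\end{proof}

\begin{Ex}[Reconstruction without localization]\label{ex:nonloc}
Over a field, consider the locally finite dg algebra with zero differential
\[
A=k[y,z,x_1,x_2,\ldots]/(yx_1,yx_2,\ldots),\qquad|y|=|z|=-2,\quad|x_i|=-2i.
\]
The $x_i$ form an infinite regular sequence on $B=A/yA$ and annihilate $k$. So $\RHom_A(k,B)=0$, and $B$ is local.

Let $K$ be the tensor product of $yA\cong k[y,z][2]$ with the complex $A\to A_y\oplus A_z\to A_{yz}$ in degrees $0,1,2$. Its cohomology has basis $y^{1-a}z^{-b}$ in degree $2a+2b$, for $a,b\geq1$. The cone of $K\to yA$ is built from modules on which $y$ or $z$ is invertible. Such modules are local and are killed by $-\Lotimes_Ak$. Hence the cone of $K\to A$ is local, and $\Gamma A\cong K$. It follows that $\depth A=4$ and
\[
\Gamma A\Lotimes_Ak\cong yA\Lotimes_Ak\neq0,\qquad LA\Lotimes_Ak\cong B\Lotimes_Ak\neq0.
\]

By Theorem~\ref{thm:A}, $A$ is a dense $3$-rigid generator of the Hom-finite category $H^0\C_{\dg}(A)$. Suppose that $A\to\C_{\dg}(A)$ were a localization, that is, that restriction were fully faithful on derived categories. Then $\Gamma A$ would be left orthogonal to $\Loc(LA)$. This subcategory contains $LA\Lotimes_Ak$, and hence $k$. But $\RHom_A(\Gamma A,k)=D(\Gamma A\Lotimes_Ak)\neq0$. In particular, $\per A\to H^0\C_{\dg}(A)$ is not a Verdier quotient, even up to summands.
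\end{Ex}

\section{Two enhancements of a tubular cluster category}\label{sec:tubular}

In this section, $k$ is algebraically closed of characteristic $2$, so signs play no role.

\subsection{Triangulations of orbit categories}

Let $F$ be a dg automorphism of a pretriangulated dg category $\A$. Assume that the orbit category $\U=H^0\A/F$ is Hom-finite, where
\[
\U(X,Y)=\bigoplus_{j\in\mathbb Z}H^0\A(X,F^jY).
\]
Let $\pi\colon\A\to\C$ be a quasi-functor to a pretriangulated dg category, and let $v_X\colon\pi X\to\pi FX$ be a liftable family of isomorphisms. These data define a functor $\Theta\colon\U\to H^0\C$ which extends $\pi$, sends the canonical isomorphism $X\to FX$ to $v_X$, and commutes with the shift.

\begin{Prop}\label{prop:compare}
For $a=0,1$, let $(\C_a,\pi_a,v_a)$ be such data. Suppose that $\Theta_0$ is an equivalence, that $\Theta_1$ is fully faithful, and that the image of $\Theta_1$ generates $H^0\C_1$ as a triangulated category. Then $\Theta_1\Theta_0^{-1}$ is a triangle equivalence.
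\end{Prop}
\begin{proof}
Both categories $H^0\C_a$ are Hom-finite. For $Z\in\C_a$, let $\rho Z=\C_a(\pi_a-,Z)$, a locally finite $\A$-module. By Lemma~\ref{lem:pure}, precomposition with $v_a$ defines an isomorphism $t_Z\colon F^*\rho Z\to\rho Z$ in $\D(\A)$. By the same lemma, $\rho\Theta_0X$ and $\rho\Theta_1X$ are identified with a single module $\widehat X$ satisfying $H^0\widehat X=\U(-,X)$. This identification respects $t$, the shift, and morphisms in $\U$.

\emph{Step 1: invariant morphisms.} For $u\colon\rho Z\to\rho Z'$, put $\sigma u=t_{Z'}\circ F^*u\circ t_Z^{-1}$. Here $Z$ and $Z'$ may lie in different $\C_a$. The operator $\sigma$ respects composition and fixes morphisms in the image of $\rho$. For $Z'\in\C_a$, Lemma~\ref{lem:pure} gives
\[
\Hom(\widehat X,\rho Z')=\prod_{j\in\mathbb Z}H^0\C_a(\pi_aF^jX,Z'),\qquad(\sigma u)_j=u_{j+1}\circ v_{a,F^jX}.
\]
So $\sigma-1$ is surjective on this space, and $\rho$ identifies $H^0\C_a(\Theta_aX,Z')$ with its kernel.

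\emph{Step 2: lifting $t$.} Let $\zeta\in\Mor\C_a$. We claim that some isomorphism $\tilde t\colon F^*\rho\zeta\to\rho\zeta$ in $H^0\Mor\D_{\dg}(\A)$ has components $t_{\zeta_1},t_{\zeta_2},t_{\zeta_3}$.

This category is the derived category of $\A\otimes k(\bullet\to\bullet)$. So $F^*\rho\zeta$ is a filtered homotopy colimit of objects $\xi^\alpha\in\Mor\A$, with structure maps $\iota^\alpha$. Let $S_\alpha$ be the set of maps $\xi^\alpha\to\rho\zeta$ with components $t_{\zeta_i}\iota^\alpha_i$. The map $\iota^\alpha$ corresponds to a map $\pi_aF\xi^\alpha\to\zeta$. Composing it with a lift $\pi_a\xi^\alpha\to\pi_aF\xi^\alpha$ of $v_a$ gives an element of $S_\alpha$. Thus the $S_\alpha$ form a cofiltered system of nonempty finite dimensional affine spaces, and their limit is nonempty. By Lemma~\ref{lem:pure}, an element of the limit gives $\tilde t$.

\emph{Step 3: comparison of triangles.} Let $f\colon X\to Y$ be a morphism in $\U$. Represent $\Theta_af$ by $\zeta^a\in\Mor\C_a$, with triangle
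\[
\Theta_aX\xrightarrow{\ \Theta_af\ }\Theta_aY\xrightarrow{\ g_a\ }Z_a\xrightarrow{\ h_a\ }\Theta_aX[1].
\]
Choose $u\colon\rho\zeta^0\to\rho\zeta^1$ whose first two components are the identities of $\widehat X$ and $\widehat Y$. The morphism $\tilde t\circ F^*u\circ\tilde t^{-1}-u$ has components $(0,0,\sigma u_3-u_3)$. Therefore
\[
\sigma u_3-u_3=\rho(g_1)\,b\,\rho(h_0)\qquad\text{for some }b\colon\widehat X[1]\to\widehat Y.
\]
By Step 1, $b=\sigma b'-b'$ for some $b'$. Then $w=u_3-\rho(g_1)b'\rho(h_0)$ is fixed by $\sigma$, and $(1,1,w)$ is still an isomorphism of triangles.

Put $\Theta=\Theta_1\Theta_0^{-1}$. By Step 1, $w=\rho(w')$ for a map $w'\colon\Theta Z_0\to Z_1$ with $w'\Theta(g_0)=g_1$ and $h_1w'=\Theta(h_0)$. The map $w'$ is invertible, because $w$ is and the image of $\pi_1$ generates. So $\Theta$ preserves triangles. It is fully faithful and its image generates, hence it is an equivalence.
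\end{proof}

\subsection{Lifting triangles on a supersingular elliptic curve}

Let $E$ be a supersingular elliptic curve with function field $K$. Let $i\colon E\to\widetilde E$ be a flat deformation over $k[\eps]/(\eps^2)$. Fix a closed point $p$, and trivialize the deformation over $U=E\setminus\{p\}$ and near $p$. At the generic point, the trivializations differ by $1+\eps\delta$ for a $k$-derivation $\delta$ of $K$. A \emph{connection} on a $K$-vector space is an additive map $\nabla$ with $\nabla(fs)=\delta(f)s+f\nabla s$.

For a complex $\mathcal G$ of vector bundles, let $\partial\colon H^0(\mathcal G_K)\to H^1(E,\mathcal G)$ be the Mayer--Vietoris map for $U$ and $\operatorname{Spec}\O_{E,p}$. Fix an identification $H^1(E,\O)=k$. In particular, we obtain $\partial\colon K\to k$.

The next lemma uses the idea of Nadler and Yun of extending a nilpotent Higgs field to deformations of the curve by means of an invariant flag \cite{NY26}.

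\begin{Lem}\label{lem:h}
There are scalars $h(V,\nabla,\varphi)\in k$, for $V\in\coh E$, $\nabla$ a connection on $V_K$, and $\varphi\in\End V$, with the following properties.
\begin{enumerate}
\item $h(V,\nabla+a,\varphi)=h(V,\nabla,\varphi)+\partial\tr(a\varphi)$ for $a\in\End_K(V_K)$.
\item $h$ is additive on short exact sequences compatible with $\nabla$ and $\varphi$.
\item $h$ is $k$-linear in $\varphi$.
\end{enumerate}
\end{Lem}
\begin{proof}
The rule $\gamma(\dv f)=\partial(\delta f/f)$ defines a homomorphism from the group $\operatorname{Prin}E$ of principal divisors to $k$. Since $E$ is supersingular, $\operatorname{Pic}E$ has no $2$-torsion. So $\operatorname{Prin}E/2\to\operatorname{Div}E/2$ is injective, and $\gamma$ extends to $\operatorname{Div}E$.

A connection on $V_K$ induces one on the generic fibre of the line bundle $\det V$. For a nonzero rational section $s$ of $\det V$, put
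\[
c(V,\nabla)=\partial(\nabla s/s)-\gamma(\dv s).
\]
This is independent of $s$ and additive on short exact sequences. It satisfies $c(V,\nabla+a)=c(V,\nabla)+\partial\tr a$.

Since $\End V$ is finite dimensional, $V$ has a finite $\varphi$-stable filtration such that $\varphi$ acts on each $\gr_jV$ by a scalar $\lambda_j$. Choose a connection $\nabla_0$ preserving the filtration of $V_K$, and put
\[
h(V,\nabla,\varphi)=\partial\tr\bigl((\nabla-\nabla_0)\varphi\bigr)+\sum_j\lambda_j\,c(\gr_jV,\nabla_0).
\]
This is independent of $\nabla_0$, because $\tr(a\varphi)=\sum_j\lambda_j\tr(a|_{\gr_j})$ when $a$ preserves the filtration.

It is also independent of the filtration. Given a second one, with quotients $\gr'_l$ and scalars $\lambda'_l$, choose a basis of $V_K$ adapted to both. Let $\nabla_0$ annihilate this basis. The isomorphisms $\gr'_l\gr_jV\cong\gr_j\gr'_lV$ respect $\nabla_0$, and $\lambda_j=\lambda'_l$ whenever these sheaves are nonzero. By additivity of $c$, the two formulas agree.

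Property (1) is clear, and (2) follows by concatenating filtrations.

For (3), put $\Lambda=\End V$. Refine the filtration $(\rad\Lambda)^jV$ so that each quotient has the form $W\otimes_kk^m$, with $\Lambda$ acting through a simple factor $M_m(k)$. By (1), we may assume that $\nabla$ preserves this filtration and induces a connection $\nabla_W\otimes1$ on each quotient. Triangularizing $\varphi$ on each $k^m$ gives
\[
h(V,\nabla,\varphi)=\sum\tr(\varphi|_{k^m})\,c(W,\nabla_W),
\]
which is linear in $\varphi$.
\end{proof}

\begin{Prop}\label{prop:lift}
There is a liftable family $v_X\colon i_*X\to i_*X[1]$ for $X\in\D^b(\coh E)$ with the following property. For a vector bundle $V$, the map $v_V$ is the class of an extension of $i_*V$ by $i_*V$ in which multiplication by $\eps$ induces the identity of $V$. In particular, its middle term is a vector bundle on $\widetilde E$ lifting $V$.
\end{Prop}
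\begin{proof}
We represent objects by bounded complexes $X$ of vector bundles. Connections on $X_K$ are required to commute with the differential. A bounded complex of finite dimensional $K$-spaces together with a subcomplex is defined over $k$, by the normal form of filtered complexes. Hence connections exist, and they can be chosen to preserve a given subcomplex.

Glue $X|_U[\eps]$ and $X_p[\eps]$ along $1+\eps\nabla$. This gives a complex $X^\nabla$ of vector bundles on $\widetilde E$ and an exact sequence, functorial in $(X,\nabla)$,
\[
0\longrightarrow i_*X\longrightarrow X^\nabla\longrightarrow i_*X\longrightarrow0.
\]
Let $v(X,\nabla)$ be its class. For a chain endomorphism $a$ of $X_K$, the extension $X^{\nabla+a}$ is the Baer sum of $X^\nabla$ and the extension on $E$ with cocycle $a$. Thus
\[
v(X,\nabla+a)=v(X,\nabla)+i_*\partial a.
\]

Serre duality identifies $\Ext^1(X,X)$ with $D\End(X)$, and it sends $\partial a$ to the functional $\varphi\mapsto\partial\tr(a\varphi)$. This trace can be computed on the cohomology of $X_K$. Let $h_{X,\nabla}\in\Ext^1(X,X)$ correspond to the functional
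\[
\varphi\longmapsto\sum_nh(H^nX,\nabla,H^n\varphi),
\]
which is linear by Lemma~\ref{lem:h}(3). By Lemma~\ref{lem:h}(1),
\[
v_X:=v(X,\nabla)-i_*h_{X,\nabla}
\]
is independent of $\nabla$. Adding a class from $E$ does not change the action of $\eps$, so the assertion on vector bundles holds.

Let $\xi=(0\to X\to Y\to Z\to0)$ be an exact sequence of such complexes, regarded as an object of the morphism category. Choose a connection on $Y_K$ preserving $X_K$. By functoriality, $v(X,\nabla),v(Y,\nabla),v(Z,\nabla)$ are the components of a map $i_*\xi\to i_*\xi[1]$. It remains to show that $\eta=(h_{X,\nabla},h_{Y,\nabla},h_{Z,\nabla})$ is the triple of components of a map $\xi\to\xi[1]$.

Let $\mathfrak p\subseteq\E nd\,Y$ be the subcomplex of endomorphisms preserving $X$. Then $\Hom(\xi,\xi[n])=H^n(E,\mathfrak p)$, and taking components is induced by
\[
\mathfrak p\longrightarrow\mathfrak g:=\E nd\,X\oplus\E nd\,Y\oplus\E nd\,Z.
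\]
The subbundle $\mathfrak p$ is isotropic for the nondegenerate trace form $\tr_X-\tr_Y+\tr_Z$. If $X$ and $Z$ have total ranks $r$ and $s$, then $\mathfrak p$ has rank $r^2+rs+s^2$, half the rank of $\mathfrak g$. Hence $\mathfrak g/\mathfrak p\cong\mathfrak p^\vee$, and Serre duality gives an exact sequence
\[
H^1(E,\mathfrak p)\longrightarrow H^1(E,\mathfrak g)\longrightarrow DH^0(E,\mathfrak p).
\]
Any $\varphi\in H^0(E,\mathfrak p)$ acts on the long exact sequence of cohomology sheaves of $\xi$, and $\nabla$ acts on its generic fibre. By Lemma~\ref{lem:h}(2), $\eta$ pairs to zero with $\varphi$. So $\eta$ comes from $H^1(E,\mathfrak p)$, as required.

Applying this to the sequences $0\to Y\to\operatorname{Cone}(f)\to X[1]\to0$ shows that $v$ commutes with the shift and is natural. Every object of the morphism category is isomorphic to a short exact sequence, so $v$ is liftable.
\end{proof}

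\subsection{The two enhancements}

Let $\LL$ be the abelian group generated by $\vec x,\vec y,\vec z$ with $3\vec x=3\vec y=3\vec z=:\vec c$. The element $\omega=\vec c-\vec x-\vec y-\vec z$ has order $3$. For $\lambda=0,1$, consider the $\LL$-graded ring
\[
k[x,y,z,\eps]/(\eps^2,\ x^3+y^3+z^3+\lambda\eps xyz),\qquad\deg\eps=\omega.
\]
It defines a flat deformation $E_\lambda\subseteq\mathbb P^2_{k[\eps]/(\eps^2)}$ of the Fermat cubic $E$. The Hasse invariant of $E$ is the coefficient of $xyz$ in its equation, so $E$ is supersingular.

We have $\LL=\mathbb Z\vec x\oplus\LL_{\mathrm{tors}}$, and the character group $G\cong(\mathbb Z/3)^2$ of $\LL_{\mathrm{tors}}$ acts on $E_\lambda$. Put $\XX=[E/G]$ and $\XX_\lambda=[E_\lambda/G]$. The embedding $i\colon\XX\to\XX_\lambda$ has ideal $\O_\XX(-\omega)$.

The stack $\XX$ is the weighted projective line of type $(3,3,3)$ \cite{GL87}. The space $H^0(\XX,\O(a))$ is the degree $a$ part of $k[x,y,z]/(x^3+y^3+z^3)$, and $H^1(\XX,\O(a))=DH^0(\XX,\O(\omega-a))$. In particular,
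\begin{equation}\label{eq:vanish}
H^0(\XX,\O(a))=0\qquad\text{for }a\in\{-\vec x,\ \vec c+\omega,\ \omega-\vec c,\ 2\omega,\ \vec x-\omega\}.
\end{equation}
Indeed, each of these has the form $l_1\vec x+l_2\vec y+l_3\vec z+l\vec c$ with $0\leq l_j\leq2$ and $l<0$. The bundle $M=\bigoplus_{0\leq a\leq\vec c}\O(a)$ is tilting. Its endomorphism algebra $H$ has three arms of length three, with arrows $x$, $y$ and $z$ respectively, and the single relation $x^3+y^3+z^3=0$.

Put $\A=\D^b_{\dg}(\coh\XX)$ and $F=(-\omega)[1]$. Then $\U=H^0\A/F$ is the cluster category of $\XX$. Its dg orbit category is pretriangulated \cite[Section~9.9]{Kel05}, and we give $\U$ the resulting triangulation. It is Hom-finite and Krull--Schmidt, and $M$ is $2$-cluster tilting \cite[Proposition~2.3]{BKL10}. Define
\[
\C_\lambda=\D^b_{\dg}(\coh\XX_\lambda)/^{\mathbb L}\per_{\dg}\XX_\lambda,
\]
and let $\pi\colon\A\to\C_\lambda$ be induced by $i_*$. We also write $F$ for $(-\omega)[1]$ on $\C_\lambda$.

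\begin{Prop}\label{prop:same}
For $\lambda=0,1$, the functor $\pi$ extends to a triangle equivalence $\U\simeq H^0\C_\lambda$.
\end{Prop}
\begin{proof}
Since $|G|$ is invertible, equivariant morphisms are the $G$-invariant ones, both in derived categories and in their morphism categories. For each equivariant $X$, average the map of Proposition~\ref{prop:lift} over $G$. This gives $v_X\colon i_*X\to i_*FX$ in $\D^b(\coh\XX_\lambda)$. Averaging the lifts shows that this family is liftable.

The condition on multiplication by $\eps$ is affine linear and $G$-invariant. So for each vector bundle $V$ we have a triangle
\[
i_*V(-\omega)\longrightarrow\widetilde V\longrightarrow i_*V\xrightarrow{\ v_V\ }i_*FV,
\]
where $\widetilde V$ is a vector bundle lifting $V$. Thus $v_V$ is invertible in $H^0\C_\lambda$. By the five lemma, so is every $v_X$, and we obtain $\Theta\colon\U\to H^0\C_\lambda$.

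Let $Y\in H^0\A$. The functor $i_*$ splits the map $\Hom(i_*V,i_*Y)\to\Hom(\widetilde V,i_*Y)=\Hom(V,Y)$, and the same holds for the shifts of $Y$. So the triangle gives $\Hom(i_*V,i_*Y)=\Hom(V,Y)\oplus\Hom(i_*FV,i_*Y)$. Since $\Hom(i_*F^jV,i_*Y)=0$ for $j\gg0$, iteration yields
\begin{equation}\label{eq:half}
\Hom_{\D^b(\coh\XX_\lambda)}(i_*V,i_*Y)=\bigoplus_{j\geq0}\Hom(F^jV,Y).
\end{equation}

As $\XX_\lambda$ is Gorenstein and $3\omega=0$, every perfect complex $P$ satisfies $\Hom(i_*F^{-m}V,P)=0$ for $m\gg0$. Hence the maps $i_*F^{-m}V\to i_*V$ are cofinal among those with perfect cone. Apply \eqref{eq:half} to $F^{-m}V$ and pass to the colimit. This shows that $\Theta$ is bijective on $\U(V,Y)=\bigoplus_{j\in\mathbb Z}\Hom(F^jV,Y)$. Vector bundles generate $H^0\A$, so $\Theta$ is fully faithful.

Every coherent sheaf on $\XX_\lambda$ is an extension of two sheaves on $\XX$, so the image of $\Theta$ generates. Now apply Proposition~\ref{prop:compare}, taking the dg orbit category as the first set of data.
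\end{proof}

\begin{Prop}\label{prop:different}
The quasi-functors $\mathrm{id}$ and $[3]$ are isomorphic on $\C_0$ but not on $\C_1$.
\end{Prop}
\begin{proof}
There is a flat retraction $r\colon\XX_0\to\XX$. For $N\in\coh\XX_0$, the map $n\mapsto n\otimes\eps+\eps n\otimes1$ gives a functorial exact sequence
\[
0\longrightarrow N(-\omega)\longrightarrow r^*r_*N\longrightarrow N\longrightarrow0
\]
with perfect middle term. So $\mathrm{id}\cong F$ on $\C_0$, and $\mathrm{id}\cong F^3=[3]$.

The surface $S\subseteq\mathbb P^2\times\mathbb A^1$ with equation $x^3+y^3+z^3+\eps xyz=0$ is smooth, and $j\colon\XX_1\to[S/G]$ is the divisor $\eps^2=0$. In the standard triangle of quasi-functors
\[
(-2\omega)[1]\longrightarrow\mathbb Lj^*j_*\longrightarrow\mathrm{id}\longrightarrow(-2\omega)[2],
\]
the second term takes perfect values. Hence $\mathrm{id}\cong F^2$ on $\C_1$. If also $\mathrm{id}\cong F^3$, there is an isomorphism of quasi-functors $w\colon\mathrm{id}\to F$. We derive a contradiction.

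Consider the map of dg $H$-bimodules
\[
B^+=\RHom_{\XX_1}(i_*M,i_*FM)\longrightarrow B=\C_1(\pi M,\pi FM)
\]
and its cone $Q$. By \eqref{eq:half} and Proposition~\ref{prop:same}, the component of $Q$ from $\O(a)$ to $\O(b)$ has cohomology
\[
H^nQ(a,b)=\bigoplus_{m\geq2}H^{n+m}(\XX,\O(b-a-m\omega)).
\]
The minimal bimodule resolution of $H$ has terms indexed by the vertices, the arrows and the relation. The corresponding contributions to $\HH^0(H,Q)$ are
\begin{align*}
H^0Q(a,a)&=0,\\
H^{-1}Q(a,a+\vec x)&=H^1(\XX,\O(\vec x+\omega)),\\
H^{-2}Q(0,\vec c)&=H^0(\XX,\O(\vec c+\omega))\oplus H^1(\XX,\O(\vec c)),
\end{align*}
and the analogues for $\vec y,\vec z$. They all vanish by \eqref{eq:vanish} and Serre duality. Thus the class of $w$ in $\HH^0(H,B)$ lifts to $\HH^0(H,B^+)$. A lift is the class of an extension
\[
0\longrightarrow i_*M(-\omega)\longrightarrow\widetilde M\longrightarrow i_*M\longrightarrow0
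\]
of sheaves on $\XX_1$ with an action of $H$.

The summand of this extension at each vertex $a$ is non-split, because $w$ is invertible and $\pi\O(a)\neq0$. By \eqref{eq:half} and \eqref{eq:vanish},
\[
\Ext^1_{\XX_1}(i_*\O(a),i_*\O(a-\omega))=H^1(\XX,\O(-\omega))\oplus k=k.
\]
So this summand is $\O_{\XX_1}(a)$, with its standard projection to $i_*\O(a)$. Each arrow $x$ then acts by a section of $\O_{\XX_1}(\vec x)$ lifting $x$. Since $H^0(\XX,\O(\vec x-\omega))=0$, this section is $x$ itself, and likewise for $y$ and $z$. The relation in $H$ forces $x^3+y^3+z^3=0$ on $\XX_1$. But this section equals $\eps xyz\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
Put $A_\lambda=\tau^{\leq0}\C_\lambda(\pi M,\pi M)$. By Proposition~\ref{prop:same}, both pairs $(H^0\C_\lambda,\pi M)$ are triangle equivalent to $(\U,M)$. By \cite[Theorem~2]{Tom26}, $A_\lambda$ is $2$-stable and $\C_{2,\dg}(A_\lambda)\simeq\C_\lambda$. By Proposition~\ref{prop:different}, $\C_0$ and $\C_1$ are not quasi-equivalent.
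\end{proof}

\section{Non-unique enhancements over an arbitrary field}\label{sec:large}

In this section, $k$ is any field and $d\geq14$. Let $H$ be the endomorphism algebra of $\O\oplus\cdots\oplus\O(4)$ on $\mathbb P^4$. Its centre is $k$, its projective dimension over $H^e$ is $4$, and $H^e$ has global dimension $8$. The bimodule
\[
V=D\RHom_{H^e}(H,H^e)
\]
has cohomology in degrees $-4,\ldots,0$. So it is represented by a complex of finitely generated projective bimodules in degrees $-12,\ldots,0$.

Call a morphism $\psi$ in $\D(H^e)$ a \emph{ghost} if $X\Lotimes_H\psi\Lotimes_HY$ is zero on cohomology for all perfect one-sided modules $X,Y$. By filtered colimits, the same then holds for arbitrary $X,Y$.

\begin{Lem}\label{lem:ghost}
Some nonzero morphism $\xi\colon H\to V$ is a composite of four ghosts.
\end{Lem}
\begin{proof}
A morphism is a ghost exactly when it kills all maps from bimodules $P\otimes_kP'$ with $P,P'$ perfect. Put $\Delta_0=H$. Let $\Delta_{n+1}$ be the cone of the sum of all maps from such bimodules to $\Delta_n$. Each $\Delta_n\to\Delta_{n+1}$ is a ghost.

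Suppose that $H\to\Delta_4$ is zero. Then $H$ is a summand of an extension of four coproducts of such bimodules. By compactness \cite[Proposition~2.2.4]{BV03}, $H\in\langle P\otimes_kP'\rangle_4$ for a single pair $P,P'$. Here $\langle-\rangle_4$ denotes summands of extensions of four finite sums of shifts. Tensoring gives $\per H=\langle P'\rangle_4$. This is impossible, since $\D^b(\coh\mathbb P^4)$ has Rouquier dimension $4$ \cite[Section~7]{Rou08}.

Finally, $\Hom(-,V)=D\Hom(H,-)$. So some map $\Delta_4\to V$ has nonzero composite with $H\to\Delta_4$.
\end{proof}

Let $W=W_1\oplus W_2$, where $W_1$ and $W_2$ are minimal projective resolutions of the bimodules $H$ and $V$. Represent $\xi$ by a chain map $W_1\to W_2$. Put
\[
R=\begin{pmatrix}H&W\\0&H\end{pmatrix}\supseteq l=H\times H,
\]
and let $\theta$ be the automorphism of $R$ which fixes $l$ and acts on $W$ by $1+\xi$. For $a=0,1$, the twisted bimodule $R_{\theta^a}$ is the cone of
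\begin{equation}\label{eq:twist}
R\otimes_lW\otimes_lR\longrightarrow R\otimes_lR,\qquad w\longmapsto w\otimes1-1\otimes w+a\,\xi(w)\otimes1.
\end{equation}
Thus $R$ is smooth and proper. The bimodule $R^\vee=\RHom_{R^e}(R,R^e)$ is inverse to $DR$ and has cohomology in degrees at most $13$.

Let $N_a$ be a cofibrant model of $R_{\theta^a}\Lotimes_RR^\vee[d]$ concentrated in negative degrees, and put
\[
A_a=T_R(N_a).
\]
These dg algebras are connective and locally finite. An $A_a$-module $X$ which is cofibrant over $R$ has the resolution
\begin{equation}\label{eq:standard}
0\longrightarrow X\otimes_RN_a\otimes_RA_a\longrightarrow X\otimes_RA_a\longrightarrow X\longrightarrow0.
\end{equation}

\begin{Lem}\label{lem:stable}
Both $A_0$ and $A_1$ are $d$-stable.
\end{Lem}
\begin{proof}
Let $S$ be a simple module over $H^0A_a=H^0R$. It is one dimensional, and it is perfect over $A_a$ by \eqref{eq:standard}. Apply $\RHom(-,A_a)$ to this resolution. Since $N_a$ is invertible, the maps
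\[
\RHom_R(S,N_a^{\otimes j})\longrightarrow\RHom_R(S\otimes_RN_a,N_a^{\otimes(j+1)})
\]
are isomorphisms. What remains is
\[
\RHom_{A_a}(S,A_a)\cong\RHom_R(S\otimes_RN_a,R)[-1]\cong\RHom_R(S,DR)[-d-1].
\]
This is one dimensional and lies in degree $d+1$. In particular, $S$ has projective dimension $d+1$. By \cite[Theorem~5.5]{Tom26}, a locally finite connective dg algebra of global dimension at most $d+1$ is $d$-stable if the duals of its simples are semisimple modules in degree $d+1$.
\end{proof}

\begin{Prop}\label{prop:same2}
There is a triangle equivalence $\per A_0\simeq\per A_1$ sending $A_0$ to $A_1$ and $\pvd A_0$ onto $\pvd A_1$.
\end{Prop}
\begin{proof}
Let $\B_a$ be the dg category of cofibrant locally finite $A_a$-modules. Let $\A$ be the truncation $\tau^{\leq0}$ of the corresponding dg category for $R$.

\emph{Step 1: a model for $\B_a$.} For an $\A$-bimodule $B$, define a dg category $\E(B)$ as follows. Its objects are the pairs $(X,x)$ with $X\in\A$ and $x\in Z^0B(X,X)$. The morphism complex from $(X,x)$ to $(Y,y)$ is the cocone of
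\[
\A(X,Y)\longrightarrow B(X,Y),\qquad f\longmapsto fx-yf.
\]
Composition is that of the trivial extension $\A\oplus B[-1]$.

Cohomologous cycles $x$ give isomorphic objects. Together with the five lemma, this shows that a bimodule map which is bijective on $H^{-2},H^{-1},H^0$ induces a quasi-equivalence on $\tau^{[-1,0]}\E$. So $\tau^{[-1,0]}\E(B)$ depends only on the isomorphism class of $\tau^{[-2,0]}B$ in $\D(\A^e)$.

Put $B_a(X,Y)=\Hom_R(X\otimes_RN_a,Y)$. An object of $\E(B_a)$ is a locally finite $A_a$-module which is cofibrant over $R$. By \eqref{eq:standard}, the functor $\tau^{\leq0}\B_a\to\tau^{\leq0}\E(B_a)$, $f\mapsto(f,0)$, is a quasi-equivalence.

\emph{Step 2: comparison of truncations.} Since $Y\cong DDY$, we have
\[
B_a(X,Y)\cong D(X\Lotimes_RN_a\Lotimes_RDY).
\]
By \eqref{eq:twist} and Lemma~\ref{lem:ghost}, $B_a$ is therefore the cocone of a morphism $\varphi+a\psi\colon C\to C'$ in $\D(\A^e)$, where $\psi$ is a composite of four maps that vanish on cohomology.

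Over a connective dg category, a map vanishing on $H^n$ sends $\tau^{\leq n}$ of its source into $\tau^{\leq n-1}$ of its target. Hence $\tau^{\leq0}\psi$ factors through $\tau^{\leq-4}C'$, and $\tau^{[-3,0]}\psi=0$. The truncation $\tau^{[-2,0]}$ of a cocone depends only on $\tau^{[-3,0]}$ of the map. So $\tau^{[-2,0]}B_0\cong\tau^{[-2,0]}B_1$. By Step 1,
\[
\tau^{[-1,0]}\B_0\simeq\tau^{[-1,0]}\B_1,
\]
compatibly with the forgetful functors to $H^0\A$.

\emph{Step 3: triangles.} The truncation $\tau^{[-1,0]}\B$ of a pretriangulated dg category determines the triangulation of $H^0\B$. Indeed, $X[1]$ corepresents $H^{-1}\B(X,-)$, and Toda brackets are triple Massey products up to a fixed sign. By \cite[Theorem~13.2]{Hel68}, a sequence $X\to Y\to Z\to X[1]$ is a triangle if and only if it induces long exact Hom sequences and its Toda bracket contains the identity of $X[1]$.

We obtain a triangle equivalence $H^0\B_0\simeq H^0\B_1$ which preserves underlying $R$-modules. It sends $A_0$ to $A_1$, since these corepresent the functor $H^0$. Hence it preserves $\per$ and $\pvd$.
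\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Lemma~\ref{lem:stable} and Proposition~\ref{prop:same2} give the triangle equivalence. It remains to separate the two dg categories.

A dg category $\B$ is \emph{weak right $n$-Calabi--Yau} if $D\B\cong\B[n]$ in $\D(\B^e)$. By \cite[Theorem~3]{Tom26}, $\C_{d,\dg}(A_a)$ has this property for $n=d$ if and only if $\pvd_{\dg}A_a$ has it for $n=d+1$. The algebra $A_0$ is the $(d+1)$-Calabi--Yau completion of $R$, so the property holds for $a=0$ \cite[Lemma~3.4 and Theorem~4.8]{Kel11}.

Suppose that it holds for $a=1$. Regard $R$ as an object of $\pvd A_1$ with a left $R$-action. By \eqref{eq:standard}, we have an isomorphism of $R$-bimodules
\[
\RHom_{A_1}(R,R)\cong R\oplus\RHom_R(N_1,R)[-1]\cong R\oplus(DR\otimes_RR_{\theta^{-1}})[-d-1].
\]
The Calabi--Yau property then gives
\[
DR\oplus R_\theta[d+1]\cong R[d+1]\oplus(DR\otimes_RR_{\theta^{-1}}).
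\]
Applying $\tau^{<0}$ yields $R_\theta\cong R$ in $\D(R^e)$.

The corners $Z_{ij}$ of an $R$-bimodule $Z$ come with natural action maps
\[
Z_{11}\otimes_HW\longrightarrow Z_{12}\longleftarrow W\otimes_HZ_{22}.
\]
For $Z=R$ both maps are the identity of $W$. For $Z=R_\theta$ they are $1+\xi$ and $1$. An isomorphism $R\cong R_\theta$ acts by nonzero scalars on the diagonal corners, because $H$ has centre $k$. So $1+\xi$ is a scalar endomorphism of $W_1\oplus W_2$ in $\D(H^e)$. This forces $\xi=0$, contrary to Lemma~\ref{lem:ghost}.
\end{proof}

\end{document}
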